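\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\ini}{in}
\newcommand{\m}{\mathfrak m}

\title{Short Proofs of the Semigroup and Milnor Number Bounds\\ on the $F$-Pure Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of two theorems of Svoray on the $F$-pure threshold of an isolated hypersurface singularity in characteristic $p$. One estimates the threshold of a plane branch from its semigroup of values. The other bounds the threshold from below by a function of the Milnor number, for semi-quasi-homogeneous series, for plane curves, and in more than $p$ variables. The main simplification concerns plane curves, where a single Wronskian, computed in a weighted grading, handles all weights and all characteristics.
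\end{abstract}

\section{Introduction}

The purpose of this note is to give simpler proofs of the two main theorems of Svoray in~\cite{svoray}. We work in $k[[x_1,\dots,x_n]]$, where $k$ is algebraically closed of characteristic $p>0$, and we write $\m$ for the maximal ideal. The first theorem concerns plane branches; its notation is recalled in Definition~\ref{def:semigroup}:

\begin{theorem}[Theorem 1.1 in~\cite{svoray}]\label{thm:branch}
Suppose that $f\in\m^2\subset k[[x,y]]$ is irreducible, and that the minimal generators of its semigroup of values begin with $\beta_0<\beta_1$. Write $\beta_0=ga$ and $\beta_1=gc$ with $g=\gcd(\beta_0,\beta_1)$, and let $L=L_p(\frac1a,\frac1c)$. We have $2\leq a<c$ and $L\geq1$, and the difference $\Delta=\frac1{\beta_0}+\frac1{\beta_1}-\fpt(f)$ has the following properties:
\begin{enumerate}
\item\label{br:1} $\Delta\geq0$, and $\fpt(f)\geq\frac1g\fpt(y^a+x^c)$.
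\item\label{br:2} $\Delta=0$ when $L=\infty$, and
$\Delta\leq\frac{1-\theta_L(1/a)-\theta_L(1/c)}{gp^L}<\frac1{gp^L}$ when $L<\infty$.
\item\label{br:3} $\Delta=0$ when $p\equiv1\pmod{ac}$.
\item\label{br:4} $\Delta\leq\frac1{gp}(1-\frac1a-\frac1c)$ when $p\nmid ac$.
\end{enumerate}
\end{theorem}

The second theorem, which is the harder one, involves the Milnor number $\mu(f)$:

\begin{theorem}[Theorem 1.3 in~\cite{svoray}]\label{thm:milnor}
For $n\geq2$ and $f\in\m^2$ with finite Milnor number, put
\begin{equation}\label{eq:lambda}
\lambda=\min\Big\{1,\frac{n}{1+\mu(f)^{1/n}}\Big\},\qquad B=\lambda-\frac{n-1-\lambda}{p}.
\end{equation}
Each of the following conditions implies $\fpt(f)\geq B$:
\begin{enumerate}
\item In some coordinates, a weighted initial form of $f$ has finite Milnor number.
\item $n=2$.
\item $n\geq p+1$.
\end{enumerate}
Consequently, for $p=2$ the inequality holds for all $n\geq2$.
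\end{theorem}

Svoray conjectures that $\fpt(f)\geq B$ without any of these conditions. We do not address the remaining cases of that conjecture, or the other results of~\cite{svoray}.

Most of the work in~\cite{svoray} goes into the case $n=2$. The proof there develops the critical points of Hern\'andez and Teixeira~\cite{HT} for products of linear forms, and applies them to an $(a,c)$-weighted initial form through the cover $x=X^a$, $y=Y^c$. The resulting estimate is not always strong enough. It is supplemented by a second Jacobian estimate, by a case analysis with several numerical inequalities when $p\mid ac$, and by separate arguments for $p\leq3$ and for $\ord(f)>p$.

We avoid these steps by making three changes. First, we take the Wronskian of one minimal relation $G=Px^q+Qy^q$ in the weighted grading itself, with no cover. Its degree gives the bound at once, unless a certain $1$-form is a monomial. Second, in that exceptional case we delete the terms $x^p$ and $y^p$ from $f$. This preserves $\mu(f)$, and a new choice of weights then gives exactly the required inequality. Third, we compare the multiplicities in the initial form with the fixed number $\frac1\lambda$, so that suitable coordinates come from maximizing a bounded integer, with no limit of coordinate changes.

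The Wronskian is the one from the proof of Mason's $abc$ theorem. Monsky in~\cite{monsky} applied that theorem to syzygy gaps and $F$-pure thresholds, and the closest earlier computation, for the standard grading, is in the proof of Theorem 4.4 in~\cite{svoray}. Our minimal relation plays the role of a critical point of~\cite{HT}. Our coordinates are a weak form of those of Varchenko~\cite{varchenko} (see also~\cite{paemurru} and Lemma 5.3 in~\cite{svoray}). For the other two cases of Theorem~\ref{thm:milnor} (Section~\ref{sec:weights}) and for Theorem~\ref{thm:branch} (Section~\ref{sec:branch}), we keep the strategy of~\cite{svoray} and shorten the individual steps. The plane curve case is in Section~\ref{sec:plane}, which depends only on Lemmas~\ref{lem:basic} and~\ref{lem:weights}. No result of~\cite{svoray} is assumed.

\section{$F$-Pure Threshold and Weighted Orders}\label{sec:weights}

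In this section, we prove three elementary lemmas and deduce the first and third cases of Theorem~\ref{thm:milnor}. The letter $q$ always denotes a power $p^e$ with $e\geq0$, and $\m^{[q]}=\langle x_1^q,\dots,x_n^q\rangle$.

\begin{definition}
Let $0\neq f\in\m$ and $w\in\mathbb Q_{>0}^n$.
\begin{enumerate}
\item The \textbf{$F$-pure threshold} of $f$ is $\fpt(f)=\inf\{\frac Nq:f^N\in\m^{[q]}\}$ \textup{(see~\cite{TW,HT})}.
\item The \textbf{Milnor number} $\mu(f)$ is the colength of $\Jac(f)=\langle\partial_1f,\dots,\partial_nf\rangle$.
\item Give $x_i$ the weight $w_i$, and put $|w|=\sum_iw_i$. The \textbf{weighted order} $\ord_w(f)$ is the least weight of a term of $f$, and the \textbf{initial form} $\ini_w(f)$ is the sum of the terms of that weight. For $w=(1,\dots,1)$, these are the order $\ord(f)$ and the \textbf{lowest-degree form} of $f$.
\end{enumerate}
\end{definition}

Coordinate changes preserve $\fpt$ and $\mu$, and multiplication by a unit preserves $\fpt$. A series lies in $\m^{[q]}$ exactly when all its monomials do. For $q\geq p$, it follows that $\m^{[q]}$ is stable under each $\partial_i$, and that
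\begin{equation}\label{eq:root}
H^p\in\m^{[q]}\iff H\in\m^{[q/p]}.
\end{equation}

The following estimates are standard:

\begin{lemma}\label{lem:basic}
Let $0\neq f\in\m$. Then:
\begin{enumerate}
\item $\fpt(\ini_w(f))\leq\fpt(f)\leq\frac{|w|}{\ord_w(f)}$ for every $w$.
\item If no exponent in the lowest-degree form of $f$ exceeds $b$, then $\fpt(f)\geq\frac1b$. In particular, $\fpt(f)\geq\frac1{\ord(f)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\m^{[q]}$ contains $f^N$, it contains $\ini_w(f^N)=\ini_w(f)^N$, and hence the $N$th power of the lexicographically leading monomial of $\ini_w(f)$. This gives both lower bounds for $\fpt(f)$. For the upper bound, every monomial of weight at least $q|w|$ is in $\m^{[q]}$, so we may take $N=\lceil q|w|/\ord_w(f)\rceil$ and let $q\to\infty$.
\end{proof}

The next lemma is the only information about $\mu(f)$ that we need. Its last step proves a variant of Ky Fan's inequality.

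\begin{lemma}\label{lem:weights}
Let $f\in\m^2$ with $\mu(f)<\infty$, and let $\lambda$ be as in~\eqref{eq:lambda}. Then $\lambda\ord_w(f)\leq|w|$ for every $w$, in every system of coordinates.
\end{lemma}

\begin{proof}
Scale $w$ to be integral, and put $D=\ord_w(f)$ and $\delta=D/|w|$. As $\lambda\leq1$, we may assume that $\delta>1$. Recall that the colength of an ideal generated by a system of parameters in a power series ring is at least the product of their orders (see Theorem 14.9 in~\cite{matsumura}). The substitution $x_i=z_i^{w_i}$ is a free extension of rank $\prod_iw_i$, and it sends $\partial_if$ to a series of order at least $D-w_i$. Hence $\mu(f)\prod_iw_i\geq\prod_i(D-w_i)$. By the weighted AM--GM inequality,
\[
D-w_i=(\delta-1)w_i+\delta\sum_{j\neq i}w_j\geq(n\delta-1)\Big(w_i^{\delta-1}\prod_{j\neq i}w_j^{\delta}\Big)^{\frac1{n\delta-1}}.
\]
Multiplying over $i$ gives $\mu(f)\geq(n\delta-1)^n$, and so $\lambda\leq\frac1\delta$.
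\end{proof}

The following descent, and its use in Proposition~\ref{prop:sqh}, come from Bhatt and Singh~\cite{BS} and from the weighted versions of their argument in~\cite{HNWZ,muller}.

\begin{lemma}\label{lem:descent}
Let $0\neq h\in\m$ and $\fpt(h)<t\leq1$. There are $q\geq p$ and $1\leq N<qt$ such that
\[
h^{N-1}\notin\m^{[q]},\qquad h^{N-1}\big(\langle h\rangle+\Jac(h)\big)\subset\m^{[q]}.
\]
\end{lemma}

\begin{proof}
Among the pairs $(N,q)$ with $N<qt$ and $h^N\in\m^{[q]}$, take one with $N$ least. Then $1\leq N<q$ and $h^{N-1}\notin\m^{[q]}$, and $p\nmid N$ by~\eqref{eq:root}. Differentiating $h^N$ gives $h^{N-1}\partial_ih\in\m^{[q]}$.
\end{proof}

\begin{proposition}\label{prop:sqh}
In the setting of Theorem~\ref{thm:milnor}, if $\mu(\ini_w(f))<\infty$ for some $w$, then $\fpt(f)\geq B$.
\end{proposition}

\begin{proof}
Take $w$ integral, and let $h=\ini_w(f)$ and $D=\ord_w(f)$. The $\partial_ih$ form a homogeneous regular sequence of weights $D-w_i$, so the quotient by $\Jac(h)$ has Hilbert series $\prod_i\frac{1-T^{D-w_i}}{1-T^{w_i}}$. It therefore vanishes in weights above $nD-2|w|$.

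If $\fpt(f)<B$, then $\fpt(h)<B$, and we apply Lemma~\ref{lem:descent} with $t=B$. Some monomial of $h^{N-1}$ divides $(x_1\cdots x_n)^{q-1}$; call the quotient $M$. Then $Mh^{N-1}\notin\m^{[q]}$, so $M\notin\Jac(h)$, and its weight satisfies
\[
(q-1)|w|-(N-1)D\leq nD-2|w|.
\]
By Lemma~\ref{lem:weights}, this gives $N+n-1\geq(q+1)\lambda$. Thus $\frac Nq\geq\lambda-\frac{n-1-\lambda}{q}\geq B$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:large}
In the setting of Theorem~\ref{thm:milnor}, if $n\geq p+1$, then $\fpt(f)\geq B$.
\end{proposition}

\begin{proof}
Since $B\leq\frac{p+2-n}{p}$, only $n=p+1$ needs proof, and then $B=\frac{p+1}{p}\lambda-1\leq\frac1p$. Let $m=\ord(f)$, and let $f_m$ be the lowest-degree form. Lemma~\ref{lem:basic} gives $\fpt(f)\geq\frac1p$ if $m\leq p$. It also does so if $m=p+1$ and the zeros of $f_m$ span $k^n$, because in a basis of zeros no $x_i^m$ occurs in $f_m$.

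Otherwise, either $m\geq p+2$, or $m=p+1$ and, by the Nullstellensatz, $f_m=x_1^m$ in suitable coordinates. In both cases $\ord_w(f)\geq1$ for $w=(\frac1m,\frac1{p+2},\dots,\frac1{p+2})$. Lemma~\ref{lem:weights} gives $\lambda\leq\frac1m+\frac p{p+2}$, and so
\[
B\leq\frac1m+\frac1{pm}-\frac1{p+2}\leq\frac1m\leq\fpt(f).\qedhere
\]
\end{proof}

\section{The Semigroup Bound for Plane Branches}\label{sec:branch}

In this section, we prove Theorem~\ref{thm:branch}. Let $f\in\m^2\subset k[[x,y]]$ be irreducible. The normalization of $k[[x,y]]/\langle f\rangle$ is a ring $k[[z]]$, and its valuation is given by $v(h)=\dim_kk[[x,y]]/\langle f,h\rangle$ (see~\cite{campillo}). In particular, $v(x)=\ord f(0,y)\geq2$, and likewise $v(y)\geq2$.

\begin{definition}\label{def:semigroup}
\begin{enumerate}
\item The \textbf{semigroup of values} is $\Gamma(f)=\{v(h):h\notin\langle f\rangle\}$; it generates the group $\mathbb Z$. Its least positive element is $\beta_0$, and its least element not divisible by $\beta_0$ is $\beta_1$.
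\item For integers $a,c\geq2$, let $\frac1a=\sum_{l\geq1}\alpha_lp^{-l}$ and $\frac1c=\sum_{l\geq1}\gamma_lp^{-l}$ be the non-terminating base-$p$ expansions. The \textbf{carry index} $L_p(\frac1a,\frac1c)$ is the supremum of those $e\geq0$ for which $\alpha_l+\gamma_l<p$ whenever $l\leq e$. We also write $\theta_e(\xi)=\lceil p^e\xi\rceil-p^e\xi$.
\end{enumerate}
\end{definition}

The shape of the initial form of a branch is classical. It can be read off from one determinant:

\begin{lemma}\label{lem:face}
With $g,a,c$ as in Theorem~\ref{thm:branch} and $w=(\beta_0,\beta_1)$, there are coordinates in which $\ini_w(f)$ is a scalar multiple of $(y^a-x^c)^g$.
\end{lemma}

\begin{proof}
Order the variables so that $v(x)=\beta_0$. As long as $v(y)<\beta_1$, it is a multiple of $\beta_0$, and we can raise it by subtracting from $y$ a scalar multiple of a power of $x$. So we may assume that $v(y)\geq\beta_1$. Since $h\equiv h(x,0)\pmod y$ for every $h$, all values below $v(y)$ are multiples of $\beta_0$, and hence $v(y)=\beta_1$. After scaling, $x=z^{\beta_0}+\cdots$ and $y=z^{\beta_1}+\cdots$ in $k[[z]]$.

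The $z^i$ with $0\leq i<\beta_0$ form a basis of $k[[z]]$ over $k[[x]]$. Write $yz^j=\sum_iM_{ij}z^i$ with $M_{ij}\in k[[x]]$. The nonzero summands have distinct values modulo $\beta_0$, so $\ord_w(M_{ij})\geq\beta_1+j-i$. The part $M^0_{ij}$ of exactly this weight is $x^r$ if $\beta_1+j-i=r\beta_0$ for an integer $r$, and is zero otherwise. Thus $M^0$ is a monomial matrix for the permutation $j\mapsto j+\beta_1$ of $\mathbb Z/\beta_0$. This permutation has $g$ cycles of length $a$, and the entries along each cycle multiply to $x^c$. Therefore $F=\det(yI-M)\in k[[x,y]]$ satisfies
\[
\ini_w(F)=\det(yI-M^0)=(y^a-x^c)^g.
\]
By the Cayley--Hamilton theorem, $f$ divides $F$. The quotient is a unit, because $F(0,y)$ and $f(0,y)$ both have order $\beta_0$.
\end{proof}

The next bound is part of Hern\'andez's formula for diagonal hypersurfaces (Theorem 3.1 in~\cite{hernandez}). We derive it from Lemma~\ref{lem:descent}.

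\begin{lemma}\label{lem:binomial}
Let $a,c\geq2$ be coprime, and let $L=L_p(\frac1a,\frac1c)$. Put $\phi_\infty=\frac1a+\frac1c$ and
\[
\phi_e=\frac{\lceil p^e/a\rceil+\lceil p^e/c\rceil-1}{p^e}=\frac1a+\frac1c-\frac{1-\theta_e(\frac1a)-\theta_e(\frac1c)}{p^e}.
\]
Then $\fpt(y^a+x^c)\geq\phi_L$.
\end{lemma}

\begin{proof}
In terms of digits, $\phi_e=p^{-e}+\sum_{l\leq e}(\alpha_l+\gamma_l)p^{-l}$. This is non-increasing for $e\leq L$, and it exceeds $\phi_L$ for $e>L$, as $\alpha_{L+1}+\gamma_{L+1}\geq p$. Hence $\phi_L=\inf_e\phi_e\leq\phi_0=1$.

Let $h=y^a+x^c$. If $\fpt(h)<\phi_L$, take $N$ and $q=p^e$ from Lemma~\ref{lem:descent} with $t=\phi_L$. The ideal $\langle h\rangle+\Jac(h)$ contains $h$, $ay^a$ and $cx^c$. As $p$ does not divide both $a$ and $c$, it contains $y^a$ and $x^c$. So a monomial $y^{ai}x^{cj}$ of $h^{N-1}$ outside $\m^{[q]}$ satisfies $a(i+1)\geq q$ and $c(j+1)\geq q$. Since $i+j=N-1$, we get $\frac Nq\geq\phi_e\geq\phi_L$, a contradiction.
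\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
We have $2\leq a<c$ because $\beta_0<\beta_1$ and $\beta_0\nmid\beta_1$. As $a\alpha_1\leq p-1$ and $c\gamma_1\leq p-1$, we have $L\geq1$. Part~\ref{br:1} follows from Lemmas~\ref{lem:basic} and~\ref{lem:face} after rescaling $x$, since $\fpt(h^g)\geq\frac1g\fpt(h)$ by definition. Lemma~\ref{lem:binomial} then gives $0\leq\Delta\leq\frac1g(\phi_\infty-\phi_L)$. This is Part~\ref{br:2}, where the strict inequality holds because $a$ and $c$ cannot both divide $p^L$.

If $p\equiv1\pmod{ac}$, then $\alpha_l=\frac{p-1}a$ and $\gamma_l=\frac{p-1}c$ for all $l$, so $L=\infty$, which proves Part~\ref{br:3}. Part~\ref{br:4} is clear if $L=\infty$. Otherwise it follows from Part~\ref{br:2}, since $p\nmid ac$ implies $\theta_L(\frac1a)\geq\frac1a$ and $\theta_L(\frac1c)\geq\frac1c$.
\end{proof}

\section{A Wronskian Argument for Plane Curves}\label{sec:plane}

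In this section, we prove the remaining case of Theorem~\ref{thm:milnor}. We fix $f\in\m^2\subset k[[x,y]]$ with $\mu(f)<\infty$, and we keep the notation~\eqref{eq:lambda}, so that $B=\lambda-\frac{1-\lambda}p\leq\lambda\leq1$.

\begin{theorem}\label{thm:plane}
We have $\fpt(f)\geq B$.
\end{theorem}

Recall that if $a,c$ are coprime positive integers, the irreducible factors of an $(a,c)$-homogeneous polynomial are, up to scalars, among $x$, $y$ and the binomials $y^a-\eta x^c$ with $\eta\in k^\times$. We begin by choosing the weights.

\begin{lemma}\label{lem:coordinates}
There are coordinates and coprime positive integers $a,c$ such that every irreducible factor of $\ini_{(a,c)}(f)$ has multiplicity at most $\frac1\lambda$, and $\ord_{(a,c)}(f)\geq2\max\{a,c\}$.
\end{lemma}

\begin{proof}
Let $r\geq2$ be the least integer greater than $\frac1\lambda$. If the weights $(1,1)$ do not work, then $y^r\mid\ini_{(1,1)}(f)$ after a linear change of coordinates. Whenever $y^r\mid\ini_{(1,s)}(f)$, Lemma~\ref{lem:weights} gives $\lambda rs\leq1+s$, which bounds $s$ since $\lambda r>1$. Choose coordinates in which this divisibility holds with the integer $s\geq1$ as large as possible.

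The divisibility fails for $s+1$. Hence the Newton polygon of $f$ has an edge from a vertex $(i,j)$ with $j\geq r$ to a vertex of height less than $r$, and its primitive normal $(a,c)$ satisfies $\frac ca>s$. Let $h=\ini_{(a,c)}(f)$, of weight $D=ai+cj\geq2c>2a$. By Lemma~\ref{lem:weights}, $D<r(a+c)$, so $i<r$. Thus neither $x^r$ nor $y^r$ divides $h$. If $(y^a-\eta x^c)^r$ divided $h$, then $ac<a+c$, so $a=1$. Taking $y-\eta x^c$ as the new coordinate $y$, which preserves the $(1,c)$-grading, would then contradict the maximality of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Use the coordinates of Lemma~\ref{lem:coordinates}, and grade polynomials and $1$-forms by $\deg x=\deg dx=a$ and $\deg y=\deg dy=c$. After scaling $f$, write
\[
h=\ini_{(a,c)}(f)=\prod_i\ell_i^{m_i},\qquad D=\deg h,\qquad S=\frac{a+c}D,
\]
with pairwise coprime irreducible $\ell_i$ and $m_i\geq1$. By Lemma~\ref{lem:weights}, $S\geq\lambda$. Suppose that $\fpt(f)<B$. By Lemma~\ref{lem:basic}, we can fix $t$ with $\fpt(h)<t<B$. Note that $tm_i<1$ for all $i$.

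\emph{Step 1: a minimal relation.} Call a pair $(q,G)$ admissible if
\[
G=\prod_i\ell_i^{e_i}\in\m^{[q]},\qquad 0\leq e_i\leq qtm_i.
\]
Since $\fpt(h)<t$, some power of $h$ gives an admissible pair. Choose one with $\deg G$ least. As all $e_i<q$ and $G\neq1$, we have $q\geq p$, and neither $x^q$ nor $y^q$ divides $G$. Hence
\[
G=Px^q+Qy^q
\]
with $P,Q$ homogeneous and nonzero. For the same reason $G$ is not a monomial, so some binomial $\ell_i$ has $e_i\geq1$. In particular, $D\geq ac$.

By minimality, $P$ and $Q$ are coprime, since a common factor could be removed from $G$. Also $G$ is not a $p$th power, since otherwise $(q/p,G^{1/p})$ would be admissible by~\eqref{eq:root}. So $dG=x^q\,dP+y^q\,dQ$ is nonzero. It follows that $Q\,dP\neq P\,dQ$: equality would force $P$ and $Q$ to divide their own partial derivatives, and then $dP=dQ=0$.

\emph{Step 2: the Wronskian.} Consider the $1$-forms
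\[
\omega=\frac hG\,(Q\,dP-P\,dQ)\neq0,\qquad \psi=h\,\frac{dG}G=\sum_ie_i\frac h{\ell_i}\,d\ell_i.
\]
The formulas for $G$ and $dG$ give
\[
x^q\omega=Q\psi-h\,dQ,\qquad y^q\omega=h\,dP-P\psi.
\]
Both right-hand sides are divisible by $\prod_i\ell_i^{m_i-1}$, and $x^q,y^q$ are coprime. Therefore $\omega=U\,dx+V\,dy$, where $U$ and $V$ are polynomials divisible by $\prod_i\ell_i^{m_i-1}$. The form $\omega$ is homogeneous of degree $D+\deg G-q(a+c)$, and $\deg G\leq qtD$, so
\begin{equation}\label{eq:degree}
t\geq S-\frac{D-\deg\omega}{qD}.
\end{equation}
If $\deg\omega\geq a+c$, this gives $t\geq S-\frac{1-S}q\geq\lambda-\frac{1-\lambda}q\geq B$, a contradiction. Hence $\deg\omega<a+c$, which forces $U\in k[x]$ and $V\in k[y]$. By Euler's identity,
\[
axU+cyV=\frac hG(\deg P-\deg Q)PQ=\frac hG\,q(c-a)PQ=0,
\]
so $aU=cV=0$. This already finishes the proof when $p\nmid ac$. In general, our assumptions are symmetric in $x$ and $y$, so we may suppose that $V\neq0$. Then $p\mid c$, $p\nmid a$ and $U=0$. Thus $D\geq ac\geq pa$, and
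\begin{equation}\label{eq:wild}
\omega=\kappa y^j\,dy\quad\text{with }\kappa\in k^\times,\qquad jc<a,\qquad \prod_i\ell_i^{m_i-1}\ \Big|\ y^j.
\end{equation}

\emph{Step 3: $q=p$.} Suppose that $q\geq p^2$. We first check that
\begin{equation}\label{eq:room}
(p-1)(D-c)\geq pa.
\end{equation}
Since $D\geq2c$, we have $D-c\geq\frac D2\geq\frac{ac}2$, which proves~\eqref{eq:room} unless $p=c=2$. In that case $h$ has a factor $y^a-\eta x^2$, and~\eqref{eq:room} reads $D\geq2a+2$. As $D\geq4$, it can fail only if $a\geq3$ and $h=y^a-\eta x^2$. But then $G=h^e$ contains $x^{2e}$, so $q\leq2e\leq2qt$. This makes $(2,h)$ admissible, so minimality gives $e=1$ and $q=2$, which was excluded.

Now~\eqref{eq:room} says that $\frac{D-c}p\leq D-a-c$. Since $\deg\omega\geq c$, we get from~\eqref{eq:degree} the contradiction
\[
t\geq S-\frac{D-c}{p^2D}\geq S-\frac{1-S}p\geq B.
\]

\emph{Step 4: deleting $x^p$ and $y^p$.} Let $N=\lfloor pt\rfloor<p$. By~\eqref{eq:wild}, the binomial found in Step 1 has $m_i=1$, so $N\geq e_i\geq1$. We claim that $ND\geq pc$. If $j=0$, then all $m_i$ equal $1$, so $G\mid h^N$ and $ND\geq\deg G=\deg(Qy^p)\geq pc$. If $j>0$, then $a>c$, so $ND\geq D\geq pa>pc$.

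Since $D\geq pa$ and $ND\geq pc$, every monomial $x^uy^v$ of $f$ satisfies
\[
u+Nv\geq\frac pD(au+cv)\geq p.
\]
If $u+Nv=p$ with $u,v>0$, then $D=pa$ and $ND=pc$, so $c=Na$. This is impossible, as $p\mid c$ and $p\nmid Na$. Since $p$ is prime and $N<p$, the only monomials of $f$ that can have $u+Nv=p$ are therefore $x^p$ and $y^p$. Deleting these two terms gives a series $\tilde f$ with $\Jac(\tilde f)=\Jac(f)$ and $\ord_{(1,N)}(\tilde f)\geq p+1$. Lemma~\ref{lem:weights}, applied to $\tilde f$, yields
\[
(p+1)\lambda\leq1+N\leq1+pt.
\]
This says that $t\geq B$, which is the final contradiction.
\end{proof}

\begin{example}
Forms as in~\eqref{eq:wild} do arise. Let $p=5$ and $f=y^3+x^5+x^4y$, so that $h=y^3+x^5$ for the weights $(3,5)$. The relation $h^2=(x^5+2y^3)x^5+y\cdot y^5$ has $\omega=-dy$. Here $\tilde f=y^3+x^4y$ has $(1,2)$-order $6$, which gives $\lambda\leq\frac12$ and $B\leq\frac25$.
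\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:milnor}]
The three cases are Proposition~\ref{prop:sqh}, Theorem~\ref{thm:plane} and Proposition~\ref{prop:large}. When $p=2$, the last two cover every $n\geq2$.
\end{proof}

\end{document}
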